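\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\def\dd{\hbox{-}}
\newcommand{\C}{\mathcal{C}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent\parbox{\textwidth}{(\thetbox) \emph{#1}}\par\medskip}

\title[The degeneracy of (even hole, pyramid)-free graphs]{Star separations and the degeneracy of\\ (even hole, pyramid)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{even hole} is an induced cycle with an even number of vertices. A \emph{pyramid} is made of three paths from one vertex to the three corners of a triangle, every two of which induce a cycle of length at least four. Chudnovsky and Seymour proved that an even-hole-free graph with clique number $\omega$ has a vertex of degree at most $2\omega-2$, and so is $(2\omega-1)$-colorable. Better bounds are known in several subclasses in which bounded clique number forces bounded treewidth.

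We determine the largest possible degeneracy of an (even hole, pyramid)-free graph with clique number $\omega$: it is $\lfloor 3\omega/2\rfloor-1$, for every $\omega$. These graphs are therefore $\lfloor 3\omega/2\rfloor$-choosable. In particular, (even hole, pyramid, $K_4$)-free graphs, which have unbounded treewidth, are $4$-colorable, and this is best possible. The proof builds on the use of star separations by Abrishami, Chudnovsky, Hajebi and Spirkl in the diamond-free case. With diamonds present these separations may cross, but we show that a minimal side of one, together with its boundary, is chordal.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and an induced subgraph is identified with its vertex set. A graph $G$ \emph{contains} $H$ if $G$ has an induced subgraph isomorphic to $H$, and is \emph{$H$-free} otherwise. A \emph{hole} is an induced cycle on four or more vertices, and a graph without holes is \emph{chordal}. We write $\omega(G)$ and $\chi(G)$ for the clique number and the chromatic number. The \emph{degeneracy} of $G$ is the largest minimum degree of a non-null induced subgraph of $G$. A graph of degeneracy $d$ can be colored greedily from any lists of size $d+1$.

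The best general bound on the chromatic number of even-hole-free graphs is a degeneracy bound. It comes from the following theorem, which was first stated in \cite{ACHRS}.

\begin{theorem}[\cite{CS}]\label{thm:CS}
Every non-null even-hole-free graph $G$ has a vertex whose neighborhood is the union of two cliques. Hence $G$ has degeneracy at most $2\omega(G)-2$, and $\chi(G)\le 2\omega(G)-1$.
\end{theorem}

Improving this bound is a basic open problem about the class. Substituting cliques for the vertices of a five-cycle gives graphs that need $\lceil 5\omega/4\rceil$ colors, and the following has been proposed (see \cite{HZC,LSW}).

\begin{conjecture}\label{conj:54}
Every even-hole-free graph $G$ satisfies $\chi(G)\le\lceil 5\omega(G)/4\rceil$.
\end{conjecture}

Most progress has come from excluding a further induced subgraph. Even-hole-free graphs satisfy $\chi\le\omega+1$ if they contain no \emph{diamond}, that is, $K_4$ minus an edge \cite{KMV}. They satisfy $\chi\le 3\omega/2$ if they contain no \emph{pan}, a hole with a pendant vertex \cite{CCH}. The same holds if they contain no \emph{cap}, a hole together with a vertex whose neighbors are the two ends of one edge \cite{CdSHV}. Conjecture~\ref{conj:54} is known when caps are excluded \cite{CXX}, and when the seven-vertex path is excluded \cite{HZC}. In all of these classes, bounded clique number implies bounded treewidth.

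We need some more definitions. For a vertex $v$, the set of its neighbors is $N(v)$, and $N[v]=N(v)\cup\{v\}$. For a set $X$, we let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (none) of the possible edges between them are present. All paths are induced. The \emph{length} of a path $P$ is its number of edges, and $P^*$ is $P$ with its ends removed.

A \emph{theta} consists of three paths of length at least two with the same two ends, whose interiors are disjoint and pairwise anticomplete. A \emph{prism} consists of two disjoint triangles joined by three disjoint paths, with no other edges. A \emph{pyramid} consists of a triangle $b_1b_2b_3$ (the \emph{base}), a further vertex $a$ (the \emph{apex}), and a path from $a$ to each $b_i$. These three paths share only $a$, at most one of them has length one, and there are no other edges.

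Let $\C$ be the class of (even hole, pyramid)-free graphs. Every pyramid contains a pan and a cap, so $\C$ includes the classes studied in \cite{CCH,CdSHV,CXX}. It is much richer than they are: Sintiari and Trotignon \cite{ST} constructed $K_4$-free graphs in $\C$ with arbitrarily large treewidth. To our knowledge, no published bound for $\C$ improves on Theorem~\ref{thm:CS}, even when $\omega=3$. Our main result determines the degeneracy of $\C$ exactly.

\begin{theorem}\label{thm:main}
For every integer $t\ge 1$, the maximum degeneracy of a graph $G\in\C$ with $\omega(G)=t$ is $\lfloor 3t/2\rfloor-1$.
\end{theorem}

Greedy coloring now gives:

\begin{theorem}\label{thm:color}
Every $G\in\C$ has list chromatic number at most $\lfloor 3\omega(G)/2\rfloor$. In particular, every (even hole, pyramid, $K_4$)-free graph is $4$-colorable.
\end{theorem}

Four colors are needed for a five-cycle together with a vertex complete to it. Since $\lfloor 3t/2\rfloor=\lceil 5t/4\rceil$ for $t\in\{2,3,5\}$, Conjecture~\ref{conj:54} holds for the graphs in $\C$ with these clique numbers. Theorem~\ref{thm:main} also shows that no degeneracy argument can improve Theorem~\ref{thm:color}.

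We prove the upper bound in Theorem~\ref{thm:main} in a rooted form.

\begin{theorem}\label{thm:rooted}
Let $G\in\C$, let $x\in V(G)$, and let $D$ be a component of $G\setminus N[x]$. Then some vertex of $D$ has degree at most $\lfloor 3\omega(G)/2\rfloor-1$ in $G$.
\end{theorem}

Theorem~\ref{thm:rooted} is false if pyramids are allowed. For $t\ge3$, take a clique $D=\{d_1,\dots,d_t\}$, a vertex $x$, and cliques $A_1,\dots,A_t$ of size $t-1$, with $A_i$ complete to $\{x,d_i\}$ and no other edges. Every hole of this graph has length five and its clique number is $t$, but each vertex of $D$ has degree $2t-2$.

Thus this paper does not improve Theorem~\ref{thm:CS} for all even-hole-free graphs, and it does not settle Conjecture~\ref{conj:54} for $\C$. The example above has vertices of small degree outside $D$, so the following remains possible.

\begin{question}
Does every non-null even-hole-free graph $G$ have a vertex of degree at most $\lfloor 3\omega(G)/2\rfloor-1$?
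\end{question}

\subsection{Proof outline}
Our starting point is the work of Abrishami, Chudnovsky, Hajebi and Spirkl \cite{IV} on the diamond-free graphs in $\C$. Wheels give rise to star cutsets, and they show that the corresponding separations can be ordered and made nearly non-crossing. Cutting along all of them leaves a ``central bag'' in which the chosen centers are no longer centers of wheels. They also show that if three pairwise non-adjacent neighbors of a vertex $z$ attach to one component outside $N[z]$, then one of the three is the center of a wheel. This bounds degrees in the central bag.

We use the same ingredients at the other end of the order. Instead of the central bag, we study a component $D$ of some $G\setminus N[x]$ that is as small as possible. Diamonds are now allowed, so a star separation centered in $N(D)$ may cross the one that defines $D$. However, the observation about three neighbors turns such a crossing into a star cutset centered inside $D$, and that contradicts minimality. From this we deduce that $D\cup N(D)$ is chordal.

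We then look at a vertex $q\in D$ whose closed neighborhood is minimal. The parity of paths to $x$ splits $N[q]$ into three cliques $Z,L,R$, where $Z$ is complete to $L\cup R$ and $L$ is anticomplete to $R$. Thus $|N[q]|\le\omega+|L|$. Since there is no pyramid, we can name $L$ and $R$ so that $L$ lies in the middle clique of a second such vertex $p$. This gives $|N[p]|\le2\omega-|L|$, and adding the two inequalities finishes the proof.

Looking for a vertex of small degree behind an extremal cutset is an old idea; see \cite{ACTV,ARTTV} for uses close to ours. The local picture that we reach resembles two consecutive cliques of a ring in the sense of \cite{BPV}. We do not use Theorem~\ref{thm:CS}.

\subsection{Organization}
Section~\ref{sec:tools} collects facts about wheels and star cutsets, and defines minimal sides. In Section~\ref{sec:chordal} we prove that a minimal side, with its boundary, is chordal. In Section~\ref{sec:degree} we find a vertex of small degree in it, and prove Theorems~\ref{thm:rooted} and~\ref{thm:main}.

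\section{Tools}\label{sec:tools}

We use two results from the literature, Lemmas~\ref{lem:dSV} and~\ref{lem:three}. Both are also recorded in \cite{IV}.

\subsection{Wheels}
Let $H$ be a hole, and let $c\notin H$ have two non-adjacent neighbors in $H$. A \emph{sector} of $(H,c)$ is a path of $H$ of length at least one whose ends are adjacent to $c$ and whose interior is anticomplete to $c$. It is \emph{long} if its interior is non-empty.

\begin{lemma}\label{lem:parity}
An even-hole-free graph contains no theta and no prism. If a vertex $c$ outside a hole $H$ of such a graph has two non-adjacent neighbors in $H$, then it has an odd number of neighbors in $H$.
\end{lemma}

\begin{proof}
In a theta or a prism, two of the three paths have the same parity, and they induce an even hole. For the second statement, a long sector forms a hole with $c$, so every sector has odd length. Since $H$ has odd length, the number of sectors is odd.
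\end{proof}

The pair $(H,c)$ is a \emph{wheel} if $c$ has at least three neighbors in $H$. It is \emph{universal} if $c$ is complete to $H$. It is a \emph{twin wheel} if $N(c)\cap H$ is a three-vertex path, and a \emph{short pyramid} if $N(c)\cap H$ has three vertices and exactly one edge. A wheel is \emph{proper} if it is neither a twin wheel nor a short pyramid. A short pyramid is a pyramid, so it does not occur in graphs of $\C$.

\begin{lemma}[\cite{dSV}]\label{lem:dSV}
Let $G$ be even-hole-free, and let $(H,c)$ be a proper wheel of $G$ that is not universal. Let $Q$ be a long sector, with ends $q_1,q_2$. Let $W$ consist of those $h\in N(c)\cap H$ for which the path of $H\setminus\{q_1\}$ from $q_2$ to $h$ contains an even number of neighbors of $c$. Then $N[c]\setminus W$ separates $Q^*$ from $W\cup(H\setminus(Q\cup N(c)))$.
\end{lemma}

We need two special cases.

\begin{lemma}\label{lem:star}
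Let $G\in\C$, and let $(H,c)$ be a wheel of $G$.
\begin{enumerate}[(i)]
\item The interiors of two distinct long sectors lie in distinct components of $G\setminus N[c]$.
\item Suppose that $(H,c)$ is not a twin wheel. Let $Q$ be a long sector, and let $h\in H\setminus Q$ be adjacent to $c$ and to an end of $Q$. Then every path from $Q^*$ to $h$ has an interior vertex in $N[c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A twin wheel has only one long sector, and a universal wheel has none. So Lemma~\ref{lem:dSV} applies in both cases, and (i) is immediate. For (ii), let $q_2$ be an end of $Q$ adjacent to $h$. The path $q_2\dd h$ contains two neighbors of $c$, and so $h\in W$.
\end{proof}

\subsection{Three attachments}

\begin{lemma}[\cite{II}]\label{lem:three}
Let $x_1,x_2,x_3$ be distinct vertices of a graph $G$. Let $J\subseteq G\setminus\{x_1,x_2,x_3\}$ be inclusion-wise minimal subject to being connected and containing a neighbor of each $x_i$. Then one of the following holds.
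\begin{enumerate}[(i)]
\item For some $\{i,j,k\}=\{1,2,3\}$, the graph $J\cup\{x_i,x_j\}$ is a path from $x_i$ to $x_j$ or a hole containing the edge $x_ix_j$, and $x_k$ has at least two neighbors in $J$.
\item $J\cup\{x_1,x_2,x_3\}$ is the union of three paths from a vertex $a\in J$ to $x_1,x_2,x_3$. They share only $a$, and every other edge has both ends in $\{x_1,x_2,x_3\}$.
\item $J\cup\{x_1,x_2,x_3\}$ is the union of three disjoint paths from the vertices of a triangle in $J$ to $x_1,x_2,x_3$. Every other edge lies in that triangle or has both ends in $\{x_1,x_2,x_3\}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:triangle}
Let $G\in\C$, let $T$ be a triangle of $G$, and let $J\subseteq G\setminus T$ be connected. If each vertex of $T$ has exactly one neighbor in $J$, then these three neighbors are not all distinct.
\end{lemma}

\begin{proof}
Suppose they are distinct. We may assume that $J$ is minimal, and apply Lemma~\ref{lem:three}. Outcome (i) is impossible, and (iii) gives a prism. In (ii) at most one of the paths has length one, so we get a pyramid.
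\end{proof}

The next lemma combines Lemma~\ref{lem:star} with the argument used in \cite{IV} to bound the number of cliques in a neighborhood that attach to one component.

\begin{lemma}\label{lem:pendant}
Let $G\in\C$, let $H$ be a hole of $G$, let $z\in H$, and let $s,s'$ be the neighbors of $z$ in $H$. Let $C$ be the component of $G\setminus N[z]$ containing $H\setminus N[z]$. Suppose that some $w\notin H$ has a neighbor in $C$ and satisfies $N(w)\cap H=\{z\}$. Then at least one of $G\setminus N[s]$ and $G\setminus N[s']$ is disconnected.
\end{lemma}

\begin{proof}
The vertices $w,s,s'$ are pairwise non-adjacent neighbors of $z$, and each has a neighbor in $C$. Apply Lemma~\ref{lem:three} to them and a minimal connected subset $J$ of $C$ containing a neighbor of each. Together with $z$, outcome (ii) gives a theta and outcome (iii) gives a pyramid with apex $z$.

So we can write $\{w,s,s'\}=\{a,b,c\}$, where $H'=J\cup\{a,b,z\}$ is a hole and $c$ has at least two neighbors in $J$. Then $(H',c)$ is a wheel, and $a$ and $b$ lie in the interiors of the two sectors with end $z$. By Lemma~\ref{lem:star}(i), $a$ and $b$ are in distinct components of $G\setminus N[c]$. Since $H\setminus\{z\}$ is a path from $s$ to $s'$ in $G\setminus N[w]$, we have $c\neq w$.
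\end{proof}

\subsection{Minimal sides}
If $D$ is a component of $G\setminus N[x]$, then $N(D)\subseteq N(x)$, so $D$ is one side of a star separation with center $x$. We call $(G,x,D)$ a \emph{reduced triple} if
\begin{itemize}
\item $G\in\C$, and $D$ is a component of $G\setminus N[x]$;
\item $V(G)=D\cup N(D)\cup\{x\}$; and
\item for every $z\in V(G)$, no component of $G\setminus N[z]$ is a proper subset of $D$.
\end{itemize}
Whenever a reduced triple is given, we write
\[
Y=N(D)=N(x)\qquad\text{and}\qquad F=D\cup Y=G\setminus\{x\}.
\]

\begin{lemma}\label{lem:reduce}
Let $G_0\in\C$, let $x_0\in V(G_0)$, and let $D_0$ be a component of $G_0\setminus N[x_0]$. Then there is a reduced triple $(G,x,D)$ such that $G$ is an induced subgraph of $G_0$, $D\subseteq D_0$, and every vertex of $D$ has the same neighbors in $G$ as in $G_0$.
\end{lemma}

\begin{proof}
Consider the triples $(G,x,D)$ that have the last three properties and in which $D$ is a component of $G\setminus N[x]$. One of them is $(G_0,x_0,D_0)$. Choose one with $|D|$ minimum. Deleting the vertices outside $D\cup N(D)\cup\{x\}$ preserves these properties, so we may assume that there are none. If a component $D'$ of some $G\setminus N[z]$ were a proper subset of $D$, then $(G,z,D')$ would contradict our choice.
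\end{proof}

\begin{lemma}\label{lem:connected}
Let $(G,x,D)$ be a reduced triple.
\begin{enumerate}[(i)]
\item For every $z\in D$, the graph $G\setminus N[z]$ is connected.
\item For every $z\in F$, each component of $F\setminus N[z]$ contains a vertex of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in D$. Then $x\in G\setminus N[z]$. A component of $G\setminus N[z]$ not containing $x$ is disjoint from $Y$, and so is a subset of $D\setminus\{z\}$. There is no such component, which proves (i). It follows that every component of $F\setminus N[z]$ contains a neighbor of $x$.

Now let $z\in Y$. Then $F\setminus N[z]=G\setminus N[z]$. A component disjoint from $Y$ would be a subset of $D\setminus N(z)$, and this is a proper subset of $D$ because $z\in N(D)$. This proves (ii).
\end{proof}

\section{Minimal sides are chordal}\label{sec:chordal}

In this section we prove that $F$ is chordal for every reduced triple. We treat holes according to the number of their vertices in $Y$.

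\begin{lemma}\label{lem:one}
Let $(G,x,D)$ be a reduced triple. Then every hole of $F$ has at least two vertices in $Y$.
\end{lemma}

\begin{proof}
We first consider the star separations centered in $Y$.

\sta{\label{st:one} No hole of $F$ has exactly one vertex in $Y$.}

Suppose that $H$ is a hole of $F$ with $H\cap Y=\{y\}$. Then $N(x)\cap H=\{y\}$. By Lemma~\ref{lem:connected}(ii), $x$ has a neighbor in the component of $G\setminus N[y]$ containing $H\setminus N[y]$. Both neighbors of $y$ in $H$ belong to $D$, so Lemma~\ref{lem:pendant} contradicts Lemma~\ref{lem:connected}(i). This proves \eqref{st:one}.

\sta{\label{st:pendant} If $H'\subseteq D$ is a hole and $w\notin H'$ satisfies $N(w)\cap H'=\{z\}$, then $N(w)\subseteq N[z]$.}

Otherwise $w$ has a neighbor in $G\setminus N[z]$, which is connected by Lemma~\ref{lem:connected}(i). Again Lemma~\ref{lem:pendant} contradicts Lemma~\ref{lem:connected}(i). This proves \eqref{st:pendant}.

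\medskip
It remains to exclude a hole $H\subseteq D$. Suppose there is one, and let $B$ be the component of $G\setminus(H\cup N(H))$ containing $x$. Every vertex of $N(B)$ lies outside $H$ and has a neighbor in $H$.

\sta{\label{st:caps} For every $w\in N(B)$, the set $N(w)\cap H$ is either $H$ or a pair of adjacent vertices.}

Since $w$ has a neighbor in $B$, it has at least two neighbors in $H$ by \eqref{st:pendant}. So if the claim fails, then $(H,w)$ has a long sector $Q$, and $H'=Q\cup\{w\}$ is a hole. By \eqref{st:one} we have $w\in D$. Take a path from $w$ to $x$ with interior in $B$. It has length at least two; let $w'$ be its second vertex. Then $N(w')\cap H'=\{w\}$, and the third vertex of the path is a neighbor of $w'$ outside $N[w]$. This contradicts \eqref{st:pendant}, and proves \eqref{st:caps}.

\medskip
Suppose that for some $w,w'\in N(B)$, the sets $N(w)\cap H$ and $N(w')\cap H$ are distinct pairs. Let $P$ be a path from $w$ to $w'$ with interior in $B$. If the pairs are disjoint, then $H\cup P$ is a prism. If they share a vertex $h$, then $(H\setminus\{h\})\cup P$ is a hole in which $h$ has exactly four neighbors. Both contradict Lemma~\ref{lem:parity}.

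By \eqref{st:caps}, it follows that some $z\in H$ is complete to $N(B)$. Then $B$ is a component of $G\setminus N[z]$, and it is disjoint from the non-empty set $H\setminus N[z]$. This contradicts Lemma~\ref{lem:connected}(i).
\end{proof}

\begin{lemma}\label{lem:two}
Let $(G,x,D)$ be a reduced triple. Then every hole of $F$ has at least three vertices in $Y$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:one}, there is a hole $H$ of $F$ with $H\cap Y=\{y_1,y_2\}$. Applying Lemma~\ref{lem:parity} to $H$ and $x$, we see that $y_1$ is adjacent to $y_2$. So $M=H\setminus\{y_1,y_2\}$ is a path in $D$. Let $m_i$ be its end adjacent to $y_i$. Since $H$ has length at least five, $M^*\neq\emptyset$. Throughout the proof, $\{i,j\}=\{1,2\}$.

The set $M\setminus\{m_i\}$ is connected and disjoint from $N[y_i]$. By Lemma~\ref{lem:connected}(ii), we can add to it a shortest path to $Y$ in $F\setminus N[y_i]$. This gives a connected set $T_i\subseteq F\setminus N[y_i]$ that includes $M\setminus\{m_i\}$ and has exactly one vertex $a_i$ in $Y$. Let $S_i$ be a path from $a_i$ to $m_i$ in $T_i\cup\{m_i\}$. Then
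\[
H_i=x\dd a_i\dd S_i\dd m_i\dd y_i\dd x
\]
is a hole. The vertex $y_j$ is not in $H_i$. It is adjacent to $x$ and $y_i$, and not to $m_i$.

\sta{\label{st:nohub} $y_j$ is anticomplete to $S_i\setminus\{a_i\}$.}

Suppose not. Then $y_j$ has a neighbor in $S_i^*$, and this neighbor is adjacent to neither $x$ nor $y_i$. So $(H_i,y_j)$ is a wheel and not a twin wheel. Let $Q$ be its long sector with $m_i\in Q^*$. One end of $Q$ is $y_i$, and the other lies in $S_i^*$. By Lemma~\ref{lem:star}(ii), every path from $m_i$ to $x$ has an interior vertex in $N[y_j]$. But $T_j$ is connected and disjoint from $N[y_j]$, and it contains both $m_i$ and the neighbor $a_j$ of $x$, a contradiction. This proves \eqref{st:nohub}.

\sta{\label{st:twin} $y_j$ is adjacent to $a_i$.}

Suppose not. By \eqref{st:nohub}, the vertices of the triangle $xy_iy_j$ each have exactly one neighbor in the connected set $S_i\cup M$, namely $a_i$, $m_i$ and $m_j$. This contradicts Lemma~\ref{lem:triangle}, and proves \eqref{st:twin}.

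\sta{\label{st:touch} The set $(S_i\setminus\{m_i\})\cup M^*$ is connected.}

Suppose not. Then $S_i\setminus\{m_i\}$ and $M^*$ are disjoint and anticomplete. By \eqref{st:nohub}, $m_j\notin S_i$. If $m_j$ has a neighbor in $S_i$, let $n$ be the one closest to $m_i$. Then $m_j\dd n\dd S_i\dd m_i\dd M\dd m_j$ is a hole of $F$ with at most one vertex in $Y$, contrary to Lemma~\ref{lem:one}. So $m_j$ is anticomplete to $S_i$. But now the paths
\[
y_j\dd y_i\dd m_i,\qquad y_j\dd a_i\dd S_i\dd m_i,\qquad y_j\dd m_j\dd M\dd m_i
\]
form a theta, a contradiction. This proves \eqref{st:touch}.

\medskip
By \eqref{st:touch}, the set $T=(S_1\setminus\{m_1\})\cup M^*\cup(S_2\setminus\{m_2\})$ is connected. By \eqref{st:nohub} and \eqref{st:twin},
\[
N(y_1)\cap T=\{a_2\},\qquad N(y_2)\cap T=\{a_1\},\qquad N(x)\cap T=\{a_1,a_2\}.
\]
We have $a_1\ne a_2$, because $a_1\notin N[y_1]$. Also $a_1$ is not adjacent to $a_2$, for otherwise $\{a_1,y_2,y_1,a_2\}$ is a hole of length four. Let $P$ be a path from $a_1$ to $a_2$ in $T$. Then $P\cup\{x\}$ and $P\cup\{y_1,y_2\}$ are holes whose lengths differ by one, a contradiction.
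\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:chordal}
If $(G,x,D)$ is a reduced triple, then $F$ is chordal.
\end{theorem}

\begin{proof}
Suppose not, and choose a hole $H$ of $F$ with $|H\cap Y|$ minimum. By Lemma~\ref{lem:two}, $(H,x)$ is a wheel. The interiors of its long sectors all lie in $D$, so by Lemma~\ref{lem:star}(i) it has at most one long sector. Hence some three consecutive vertices $u,y,v$ of $H$ belong to $Y$.

\sta{\label{st:rung} There is a path $R$ from $u$ to $v$ with $R^*\subseteq N(y)\cap D$.}

The set $N(y)\cap D$ is non-empty. It is also connected, for otherwise a shortest path in $D$ between two of its components forms a hole with $y$, contrary to Lemma~\ref{lem:one}. If $u$ has no neighbor in $N(y)\cap D$, then a shortest path in $D$ from $N(u)\cap D$ to $N(y)\cap D$ forms a hole with $u$ and $y$, contrary to Lemma~\ref{lem:two}. So $u$, and similarly $v$, has a neighbor in $N(y)\cap D$. This proves \eqref{st:rung}.

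\medskip
Since $R\cup\{x\}$ is a hole, $R$ has odd length, at least three. Let $T=H\setminus\{u,y,v\}$. As $y$ is anticomplete to $T$, the sets $R^*$ and $T$ are disjoint. They are not anticomplete, for otherwise $R\cup T$ is an even hole.

So some $d\in R^*$ has a neighbor in $T$. The vertex $d$ is not adjacent to both $u$ and $v$, and we may assume that it is not adjacent to $v$. Follow $H$ from $y$ through $v$ until the first neighbor of $d$ in $T$. This path forms a hole with $d$. Every vertex of $Y$ in this hole belongs to $H\setminus\{u\}$, contrary to the choice of $H$.
\end{proof}

\section{Vertices of small degree}\label{sec:degree}

We say that $z$ \emph{dominates} $q$ if $N[q]\subseteq N[z]$. Let $Z(q)$ be the set of vertices that dominate $q$. Then $Z(q)$ is a clique with $q\in Z(q)\subseteq N[q]$, and it is complete to $N[q]\setminus Z(q)$. We call $q$ \emph{minimal} if there is no vertex $w$ with $N[w]\subsetneq N[q]$.

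Every vertex dominates a minimal vertex. In a reduced triple, a vertex dominated by a vertex of $D$ is neither equal nor adjacent to $x$, and so lies in $D$.

\begin{lemma}\label{lem:local}
Let $(G,x,D)$ be a reduced triple, and let $q\in D$ be a minimal vertex with $Z(q)\ne N[q]$. Then $N[q]\setminus Z(q)$ has a partition into two non-empty cliques $L,R$ such that
\begin{enumerate}[(i)]
\item $L$ is anticomplete to $R$; and
\item some vertex of $L\cap D$ is dominated by every vertex of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=Z(q)$ and $U=N[q]\setminus Z$. Then $U\subseteq F$, and every vertex of $U$ has a non-neighbor in $U$. By a \emph{piece} we mean a component of $F\setminus N[q]$. Every piece contains a vertex of $Y$, by Lemma~\ref{lem:connected}(ii).

\sta{\label{st:clique} For every piece $C$, the set $N(C)\cap F$ is a clique contained in $N(q)$.}

Clearly this set is contained in $N(q)$. Two non-adjacent vertices of it, together with $q$ and a path between them through $C$, would form a hole of $F$, contrary to Theorem~\ref{thm:chordal}. This proves \eqref{st:clique}.

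\medskip
A \emph{tail} for $w\in U$ is a path $P$ from $w$ to $x$ such that $P\setminus\{w\}$ is disjoint from $N[q]$. If $w\in Y$, then its only tail is $w\dd x$. If $w\in D$, then the interior of a tail for $w$ lies in one piece, and $w$ has a neighbor in that piece.

Every $w\in U$ has a tail. Indeed, $q$ is minimal and $w\notin Z$, so $w$ has a neighbor in $G\setminus N[q]$. This graph contains $x$, and is connected by Lemma~\ref{lem:connected}(i).

\sta{\label{st:tails} If $P,P'$ are tails for non-adjacent vertices $w,w'\in U$, then $P\setminus\{x\}$ and $P'\setminus\{x\}$ are disjoint and anticomplete. Moreover, the lengths of $P$ and $P'$ have opposite parity.}

By \eqref{st:clique}, no piece contains both a neighbor of $w$ and a neighbor of $w'$. This gives the first statement. So $P\cup P'\cup\{q\}$ is a hole, and its length is odd. This proves \eqref{st:tails}.

\medskip
Since each $w\in U$ has a non-neighbor in $U$, it follows from \eqref{st:tails} that all tails for $w$ have the same parity. Partition $U$ into two sets $L$ and $R$ according to this parity. By \eqref{st:tails}, both are non-empty cliques.

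\sta{\label{st:fork} Let $w\in U\cap D$ and $w'\in U$ be adjacent, with a common non-neighbor in $U$. Then there are no tails $P$ for $w$ and $P'$ for $w'$ such that $P\setminus\{x\}$ and $P'\setminus\{x\}$ are disjoint and $ww'$ is the only edge between them.}

Suppose there are, and let $P''$ be a tail for a common non-neighbor of $w$ and $w'$ in $U$. By \eqref{st:tails}, the paths $P$, $P'$ and $P''\cup\{q\}$ join $x$ to the triangle $ww'q$, with no further edges between them. The first and the third have length at least two, so they form a pyramid, a contradiction. This proves \eqref{st:fork}.

\sta{\label{st:anti} $L$ is anticomplete to $R$.}

Suppose that $\ell\in L$ is adjacent to $r\in R$. Let $r_0\in R$ be a non-neighbor of $\ell$, and let $\ell_0\in L$ be a non-neighbor of $r$. Then $\ell_0$ is not adjacent to $r_0$, for otherwise $\{\ell,r,r_0,\ell_0\}$ is a hole of length four. Let $K_L$ be the union of the pieces containing a neighbor of $\ell_0$, and let $K_R$ be the union of the pieces containing a neighbor of $r_0$. By \eqref{st:clique}, $K_L$ and $K_R$ are disjoint and anticomplete, $r$ is anticomplete to $K_L$, and $\ell$ is anticomplete to $K_R$.

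We claim that $\ell$ has a tail with interior in $K_L$. This is clear if $\ell\in Y$. It is also clear if $\ell$ has a neighbor in $K_L$, since every piece meets $Y$. In the remaining case, $\ell\in D$ is anticomplete to $K_L$, so the interior of any tail for $\ell$ lies in a piece outside $K_L$. The interior of any tail for $\ell_0$ lies in $K_L$. As $r_0$ is a common non-neighbor of $\ell$ and $\ell_0$, these two tails contradict \eqref{st:fork}. So the claim holds, and by symmetry $r$ has a tail with interior in $K_R$.

These tails for $\ell$ and $r$, with the edge $\ell r$, form an induced cycle. Their lengths have opposite parity, so this cycle is an even hole, a contradiction. This proves \eqref{st:anti}, and hence (i).

\medskip
If $U\subseteq Y$, then $q$, $x$, a vertex of $L$ and a vertex of $R$ form a hole of length four. So by symmetry we may assume that $L\cap D\ne\emptyset$.

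\sta{\label{st:private} Let $w\in L\cap D$ and $w'\in L$, and suppose that $w'$ does not dominate $w$. Then $w$ has a tail whose interior is anticomplete to $w'$.}

Let $t\in N[w]\setminus N[w']$. We have $Z\cup L\subseteq N[w']$, and $t\notin R$ by \eqref{st:anti}. Also $t\neq x$, since $w\in D$. So $t$ lies in a piece $C$. The clique $N(C)\cap F$ contains $w$, so by \eqref{st:anti} it is a subset of $Z\cup L$, and hence of $N[w']$. Therefore the component $C'$ of $F\setminus N[w']$ containing $t$ is a subset of $C$. By Lemma~\ref{lem:connected}(ii), $C'$ meets $Y$. A path from $w$ to $x$ with interior in $C'$ is the required tail. This proves \eqref{st:private}.

\medskip
Choose $\ell\in L\cap D$ such that $N[\ell]$ is inclusion-wise minimal among the closed neighborhoods of vertices in $L\cap D$. Suppose that some $\ell'\in L$ does not dominate $\ell$. By \eqref{st:private}, $\ell$ has a tail $P$ with $P^*$ anticomplete to $\ell'$. Also, $\ell'$ has a tail $P'$ with $P'^*$ anticomplete to $\ell$. Indeed, if $\ell'\in Y$ we take $P'=\ell'\dd x$. If $\ell'\in D$, then by the choice of $\ell$ it is not dominated by $\ell$, and we apply \eqref{st:private}.

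Every vertex of $R$ is a common non-neighbor of $\ell$ and $\ell'$. So by \eqref{st:fork}, $P'^*$ is non-empty and $P^*\cup P'^*$ is connected. Each of $\ell,\ell'$ has exactly one neighbor in this set, and these two neighbors are distinct. A path between them in $P^*\cup P'^*$ forms a hole of $F$ with $\ell$ and $\ell'$, contrary to Theorem~\ref{thm:chordal}. This proves (ii).
\end{proof}

We are ready to prove Theorem~\ref{thm:rooted}, which we restate.

\begin{theorem}\label{thm:rooted2}
Let $G\in\C$, let $x\in V(G)$, and let $D$ be a component of $G\setminus N[x]$. Then some vertex of $D$ has degree at most $\lfloor 3\omega(G)/2\rfloor-1$ in $G$.
\end{theorem}

\begin{proof}
Passing to an induced subgraph does not increase the clique number. So by Lemma~\ref{lem:reduce}, we may assume that $(G,x,D)$ is a reduced triple. Write $\omega=\omega(G)$. We may also assume that $Z(v)\ne N[v]$ for every $v\in D$, for otherwise $N[v]$ is a clique and $v$ has degree at most $\omega-1$.

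Let $q\in D$ be a minimal vertex, and let $L,R$ be as in Lemma~\ref{lem:local}. Since $Z(q)\cup R$ is a clique,
\[
|N[q]|\le\omega+|L|.
\]
Let $\ell\in L\cap D$ be dominated by every vertex of $L$, and let $p$ be a minimal vertex dominated by $\ell$. Then $p\in D$ and $L\subseteq Z(p)$. By Lemma~\ref{lem:local} applied to $p$, the set $N[p]$ is the union of two cliques that both include $Z(p)$. Hence
\[
|N[p]|\le 2\omega-|Z(p)|\le 2\omega-|L|.
\]
So $|N[p]|+|N[q]|\le3\omega$, and one of $p,q$ has degree at most $\lfloor 3\omega/2\rfloor-1$.
\end{proof}

Finally, we restate and prove Theorem~\ref{thm:main}.

\begin{theorem}
For every integer $t\ge 1$, the maximum degeneracy of a graph $G\in\C$ with $\omega(G)=t$ is $\lfloor 3t/2\rfloor-1$.
\end{theorem}

\begin{proof}
Let $G\in\C$ with $\omega(G)=t$, and let $G'$ be a non-null induced subgraph of $G$. If $G'$ is complete, then its vertices have degree at most $t-1$. Otherwise $G'\setminus N[x]$ is non-null for some $x\in G'$, and Theorem~\ref{thm:rooted2} gives a vertex of degree at most $\lfloor 3t/2\rfloor-1$ in $G'$. This proves the upper bound.

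For $t=1$, a single vertex attains the bound. For $m\ge1$, let $G_m$ be obtained from a five-cycle by substituting a clique of size $m$ for each vertex, and let $G_m^+$ be $G_m$ together with a new vertex complete to it. No hole or pyramid has two vertices with the same closed neighborhood, or a vertex adjacent to all the others. So any hole or pyramid in $G_m^+$ would be an induced subgraph of a five-cycle, and hence $G_m,G_m^+\in\C$. The graph $G_m$ has clique number $2m$ and minimum degree $3m-1$, and $G_m^+$ has clique number $2m+1$ and minimum degree $3m$. Thus the bound is attained for every $t$.
\end{proof}

\end{document}
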